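# Deciding Tractability and Horn Rewritability of Ontologies with Inverse Roles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Answering conjunctive queries under ontologies with full Boolean connectives is coNP-hard in data complexity, yet many individual ontologies behave like Horn theories. Lutz and Wolter asked whether it is decidable if a given $\mathcal{ALCI}$ ontology is materializable, admits polynomial-time query evaluation, or is unraveling tolerant. Algorithms have been published only for ontologies of depth one. We show that these three properties, and Datalog rewritability, are decidable in 3NExpTime for $\mathcal{ALCHI}$ ontologies of arbitrary depth. We also prove that an ontology can be replaced by a Horn ontology exactly when it is unraveling tolerant. The proof shows that materializations can be assembled from boundedly many simulation-initial models of conjunctive greatest fixpoint formulas. The remaining questions then reduce to one-step conditions on finite structures.

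## 1 Introduction

Conjunctive query (CQ) evaluation is coNP-hard in data complexity for description logics that contain $\mathcal{ALC}$, and is in PTime for their usual Horn fragments. This says little about a particular ontology, which may use disjunction in a harmless way. Lutz and Wolter [17] therefore classified individual TBoxes, calling a TBox tractable if every CQ can be evaluated in PTime under it. For $\mathcal{ALCI}$ they obtained a PTime/coNP dichotomy. They identified *materializability* as necessary for tractability (unless P = NP) and *unraveling tolerance* as sufficient.

Their first open problem asks whether these three properties are decidable for $\mathcal{ALC}$ and $\mathcal{ALCI}$. With functional roles, tractability is undecidable [17]. Hernich, Lutz, Papacchini and Wolter [13] proved it decidable for $\mathcal{ALCHIQ}$ and a guarded logic at depth one. They showed NExpTime-hardness for $\mathcal{ALC}$ at depth two and left decidability there open. They also studied when a TBox can be replaced by a Horn TBox, with positive results at depth one [14].

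The difficulty is that these properties quantify over both data and queries. A single tree-shaped query yields a finite constraint satisfaction problem (CSP) [4], but a TBox yields infinitely many. Inverse roles add a further obstacle. A query can descend into the anonymous part of a model and climb out again, so the best way to satisfy a disjunction may depend on distant parts of the model.

We start from an idea of Gorín and Schröder [12]. For conjunctive modal logics, they relate convexity and materializability to the existence of *weakly simulation-initial* models. They reduce this existence problem to a one-step problem, and obtain finite-state models even for greatest fixpoints. Their setting is subsumption within a conjunctive logic. We use the idea to analyse ontologies that are not conjunctive at all.

Our structural result is that every materializable $\mathcal{ALCHI}$ TBox is *generated* by a system of conjunctive greatest fixpoint formulas of doubly exponential size. A Ramsey argument shows that generation can be checked edge by edge on finite structures. The same argument replaces the infinitely many CSPs by one. This gives decision procedures for all three properties, and for rewritability into Datalog and into Horn TBoxes. The more technical proofs are given in the appendix.

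## 2 Preliminaries

**Description logic.** A *role* is a role name $r$ or its inverse $r^-$. $\mathcal{ALCI}$ concepts are built from concept names by Boolean operators and $\exists R$. $\mathcal{ELI}$ concepts use only $\top$, $\sqcap$ and $\exists R$. An $\mathcal{ALCHI}$ TBox is a finite set of concept inclusions and role inclusions. We fix a TBox $T$ with signature $\Sigma$, and assume it satisfiable, since otherwise our questions are trivial. Let $\le$ be the preorder on roles generated by the role inclusions and their inverses.

A *structure* is an interpretation that satisfies the role inclusions, over $\Sigma$ unless stated otherwise. We write $\mathrm{lab}(d)$ for the set of concept names true at $d$, and $d\to_R e$ if $e$ is an *$R$-neighbour* of $d$. A *model* is a model of $T$. An *ABox* $\mathcal A$ is a finite structure, whose elements are *individuals*. It is *consistent* if some model contains it, and we then speak of a model of $\mathcal A$. A homomorphism is *over $\mathcal A$* if it fixes the individuals.

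To *attach* $e$ to $d$ via $R$ is to add $d\to_{R'}e$ for all $R'\ge R$. A *tree* grows from its root by attaching finitely many fresh children to each node. We identify $\mathcal{ELI}$ concepts with finite trees. A *forest over $\mathcal A$* consists of $\mathcal A$, possibly with more labels, and a tree rooted at each individual. A non-individual $z$ of a forest $F$ has a parent, a role $R_z$ via which it was attached, and a subtree $F_z$. *Depth* is distance from the individuals. Homomorphisms over $\mathcal A$ never increase it.

**Queries.** We write $T,\mathcal A\models q(\bar a)$, and call $q(\bar a)$ *certain*, if it holds in all models of $\mathcal A$. An *ELIQ* is an $\mathcal{ELI}$ concept used as a query. In the following definitions, ABoxes and queries may use any symbols.

- $T$ is *materializable* if every consistent ABox has a model whose CQ answers are exactly the certain ones.
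- CQ evaluation for $T$ is *in PTime* if this holds for each fixed CQ. It is *coNP-hard* if this holds for some CQ.
- $T$ is *Datalog-rewritable* if the certain answers to each CQ are definable in Datalog.
- $T$ is *unraveling tolerant* if $T,\mathcal A\models q(a)$ implies $T,\mathcal A^u\models q(a)$ for all ELIQs $q$. The individuals of $\mathcal A^u$ are the walks $a_0R_1a_1\dots R_na_n$ in $\mathcal A$. Each is labelled like its endpoint and attached via $R_n$ to its prefix. (Forbidding backtracking gives a homomorphically equivalent structure.)
- $T$ is *Horn-rewritable* if some $\mathcal{ELHI}_\bot$ TBox, possibly with auxiliary concept names, gives the same certain answers for all ABoxes and CQs that avoid these names.

Facts outside $\Sigma$ can be added to a model without affecting $T$. When constructing models we may therefore ignore them.

**Types.** A *type* is the set of subconcepts of $T$, and negations of these, that hold at some element of some model. The types form a structure $\mathfrak T$. Each type is labelled with its concept names. We put $t\to_R t'$ if, for all $R'\ge R$, $C\in t'$ implies $\exists R'.C\in t$ and $C\in t$ implies $\exists R'^-.C\in t'$, whenever these existential concepts are subconcepts of $T$.

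A *typing* is a homomorphism to $\mathfrak T$. Suppose a typing $\tau$ gives each element exactly its own labels, and each $\exists R.C\in\tau(d)$ is witnessed by an $R$-neighbour $e$ with $C\in\tau(e)$. By induction on concepts, the structure is then a model with types $\tau$. Hence every model of $\mathcal A$ receives a homomorphism over $\mathcal A$ from a forest model. We also obtain the following analogue of the collage construction in [12].

**Lemma 2.1 (Collage).** *Let $\tau$ be a typing of $X$. Let $I_x$, for $x\in X$, be disjoint models with elements $d_x$ of type $\tau(x)$. Identifying each $x$ with $d_x$ yields a model that contains $X$ and leaves all types unchanged.* ∎

**Constraint satisfaction.** A *polymorphism* of a finite relational structure $\mathfrak A$ is a homomorphism $\mathfrak A^k\to\mathfrak A$. We consider three conditions on polymorphisms:

- **(P)** There is $s$ with $s(x,y,z,x)=s(y,x,y,z)$.
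- **(D)** There are a ternary $v$ and a 4-ary $w$ that all take the same value on the tuples with one entry $y$ and all other entries $x$.
- **(U)** For each arity there is an operation whose value depends only on the set of its arguments.

**Fact 2.2.** *Let $\mathfrak A$ be a finite relational structure.*

1. *$\mathrm{CSP}(\mathfrak A)$ is in PTime if $\mathfrak A$ satisfies (P), and is NP-complete otherwise* [6, 7, 15, 21].
2. *$\mathfrak A$ satisfies (D) iff the complement of $\mathrm{CSP}(\mathfrak A)$ is definable in Datalog iff $\mathrm{CSP}(\mathfrak A)$ is definable in least fixpoint logic LFP* [1, 2, 16].
3. *$\mathfrak A$ satisfies (U) iff it has tree duality: an instance is solvable whenever all finite trees mapping to it are* [8, 9].

The conditions are invariant under homomorphic equivalence, so $\mathfrak A$ need not be a core; see [3].

## 3 Ranked Simulations

We use greatest fixpoint formulas in equational form, as in [11, 12].

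**Definition 3.1.** A *system* $\mathcal G$ has finitely many *nodes* and finitely many *literals* $\langle R\rangle Z$, where $Z$ is a set of nodes. Each node $g$ has a set $\mathrm{lab}(g)$ of concept names and a set $\mathrm{lit}(g)$ of literals. Satisfaction is the greatest relation such that

- $d\models g$ iff $\mathrm{lab}(g)\subseteq\mathrm{lab}(d)$ and $d\models\ell$ for all $\ell\in\mathrm{lit}(g)$;
- $d\models\langle R\rangle Z$ iff some $R$-neighbour of $d$ satisfies a node in $Z$.

A *feature* is a concept name in $\Sigma$ or a literal. The system is *conjunctive* if its literals are exactly the $\langle R\rangle\{g\}$, for all roles $R$ and nodes $g$.

Homomorphisms preserve satisfaction. The *approximants* of $\ell=\langle R\rangle Z$ are $\ell^0=\top$ and
$$\ell^{k+1}=\exists R.\bigsqcup_{g\in Z}\Big(\bigwedge\mathrm{lab}(g)\sqcap\bigwedge_{\ell'\in\mathrm{lit}(g)}\ell'^{\,k}\Big).$$
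A literal implies its approximants. The converse holds in locally finite structures.

A literal $\ell$ of a conjunctive system unfolds into a regular tree, and $d\models\ell$ iff this tree maps to the structure with its root sent to $d$. If $\lambda$ assigns a set of features to each individual, we let $\mathcal A[\lambda]$ be the forest obtained by adding at each $a$ the concept names in $\lambda(a)$ and the trees of the literals in $\lambda(a)$.

**Example 3.2.** The *type system* $\mathcal S$ has the types as nodes, with their own labels. For each $\exists R.C\in t$, the set $\mathrm{lit}(t)$ contains $\langle R\rangle\{t' : t\to_R t',\ C\in t'\}$. We write $S_D(d)$ for the set of nodes of $\mathcal S$ satisfied at $d$ in $D$.

A structure $D\supseteq\mathcal A$ *hosts* $\mathcal A$ if some model of $\mathcal A$ maps to $D$ over $\mathcal A$.

**Lemma 3.3.** *We have $t\in S_D(d)$ iff some tree model with root type $t$ maps to $D$ with its root sent to $d$. Consequently, $D$ hosts $\mathcal A$ iff $\mathcal A$ has a typing $\tau$ with $\tau(a)\in S_D(a)$ for all $a$.*

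*Proof.* Given $t\in S_D(d)$, unfold $t$, choosing for each literal a witness supplied by satisfaction. Conversely, each element of a model satisfies its own type, by coinduction. The second claim follows by Lemma 2.1. ∎

Failure of a greatest fixpoint is certified by decreasing ranks, as with the signatures of Streett and Emerson [19]. Since ranks may decrease in both directions along an edge, their relative order matters (cf. [20]).

**Definition 3.4.** A *mark* for $\mathcal G$ is a pair $\mu=(P,\rho)$. Here $P$ is a set of concept names in $\Sigma$, and $\rho$ gives each literal a *rank* in $\{1,2,\dots,\infty\}$. We put $\mathrm{pos}(\mu)=P\cup\{\ell:\rho(\ell)=\infty\}$.

A mark $(P',\rho')$ *answers* $(P,\rho)$ along $R$ if, for each $\ell=\langle R\rangle Z$ with $\rho(\ell)<\infty$ and each $g\in Z$,
$$\mathrm{lab}(g)\not\subseteq P'\quad\text{or}\quad\rho'(\ell')<\rho(\ell)\text{ for some }\ell'\in\mathrm{lit}(g).$$
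The marks form a structure $\mathfrak M(\mathcal G)$. The mark $(P,\rho)$ has labels $P$, and $\mu\to_R\mu'$ if, for all $R'\ge R$, $\mu'$ answers $\mu$ along $R'$ and $\mu$ answers $\mu'$ along $R'^-$. A *marking* is a homomorphism $d\mapsto\mu_d=(P_d,\rho_d)$ to $\mathfrak M(\mathcal G)$.

**Lemma 3.5.**

1. *Under any marking, $\rho_d(\ell)\le k$ implies $d\not\models\ell^k$. Hence every feature true at $d$ lies in $\mathrm{pos}(\mu_d)$.*
2. *In a locally finite structure, $P_d=\mathrm{lab}(d)$ and $\rho_d(\ell)=\inf\{k:d\not\models\ell^k\}$ define a marking, called* exact. *Its sets $\mathrm{pos}(\mu_d)$ consist of exactly the true features.*
3. *Applying a strictly increasing map to all finite ranks of a marking yields a marking.*

*Proof.* The first claim is an induction on $k$. The others are immediate from the definitions. ∎

The *profile* $[\mu]$ of a mark records $\mathrm{pos}(\mu)$ and the relative order of its finite ranks, including ties. Profiles form a finite quotient $\mathfrak P(\mathcal G)$ of $\mathfrak M(\mathcal G)$, in which two profiles are joined by an edge if some of their representatives are. For a profile $o$ of $\mathcal S$, put
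$$S(o)=\{t:\mathrm{lab}(t)\cup\mathrm{lit}(t)\subseteq\mathrm{pos}(o)\}.$$
Every marking satisfies $S_D(d)\subseteq S([\mu_d])$, with equality for the exact one.

A *state* is a pair $(t,o)$ consisting of the type and profile of an element in a marked model. We put $\mathrm{pos}(t,o)=\mathrm{pos}(o)$. The states induce a substructure $\mathfrak B(T,\mathcal G)$ of $\mathfrak T\times\mathfrak P(\mathcal G)$. This definition and the next lemma also apply to TBoxes with additional concept names, which markings ignore.

**Lemma 3.6.**

1. *There is $n$ with the following property. Suppose $X$ has a typing $\tau$ and a marking $\mu$, all finite ranks are divisible by $n$, and each $(\tau(x),[\mu_x])$ is a state. Then $X$ is contained in a marked model with these types and marks.*
2. *$\mathfrak B(T,\mathcal G)$ is computable in time exponential in $|T|+|\mathcal G|$.*

A homomorphism to $\mathfrak P(\mathcal G)$ need not come from a marking, because ranks cannot decrease around a cycle. The next lemma repairs this by passing to a larger structure that is just as hard to colour. It is an instance of the canonical function technique of Bodirsky, Pinsker and Tsankov [5].

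**Lemma 3.7 (Cover lemma).** *Let $X$ be a finite structure with homomorphisms $h_i:X\to\mathfrak P(\mathcal G_i)$ for $i=1,\dots,p$, and let $n,c\ge1$. There are a finite structure $X'$, a homomorphism $\pi:X'\to X$ with $\mathrm{lab}(\pi a)=\mathrm{lab}(a)$, and $\mathcal G_i$-markings $\mu^i$ of $X'$ such that:*

1. *$[\mu^i_a]=h_i(\pi a)$, and all finite ranks are divisible by $n$.*
2. *For each map $f$ from $X'$ to a set of size $c$, there is a map $\bar f$ on $X$ with the following properties. Every $x$ has a preimage $a$ with $f(a)=\bar f(x)$. Every edge $x\to_Ry$ has a preimage $a\to_Rb$ with $f(a)=\bar f(x)$ and $f(b)=\bar f(y)$.*

In particular, $\bar f$ is a homomorphism whenever $f$ is. We call $X'$ a *cover* of $X$. In all applications, $n$ is chosen to suit Lemma 3.6 and $c$ is the size of the intended codomain.

## 4 Simulation-Initial Models

Adapting the terminology of [12], we call a model of $\mathcal A$ *weakly simulation-initial (wsi)* if it maps over $\mathcal A$ into every model of $\mathcal A$. We call $T$ *convex* if a consistent ABox that entails a disjunction $q_1(a_1)\lor\dots\lor q_k(a_k)$ of ELIQs always entails one of the disjuncts. The following equivalence is essentially from [17].

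**Lemma 4.1.** *$T$ is materializable iff it is convex iff every consistent ABox has a wsi forest model.*

**Example 4.2.** For $i=0,1$ let $O_i=\exists r^-.B_i\sqcap\exists s.\exists s^-.\exists r^-.B_{1-i}$, and let
$$T=\{A\sqcap(B_0\sqcup B_1)\sqsubseteq\exists r.(O_0\sqcup O_1)\}.$$
Neither $O_i$ subsumes the other. However, $B_i\sqcap\exists r.O_{1-i}\sqsubseteq\exists r.O_i$ is valid. So $T$ is materializable, and which disjunct is the weaker one depends on the parent of the element that has to choose.

We show that, although such dependencies can reach arbitrarily far, they produce only finitely many outcomes.

**Definition 4.3.** For a conjunctive system $\mathcal G$, let $\lambda_{\mathcal A}(a)$ be the set of features true at $a$ in all models of $\mathcal A$. We say that $\mathcal G$ *generates* $T$ if $\mathcal A[\lambda_{\mathcal A}]$ hosts $\mathcal A$ for every consistent $\mathcal A$.

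By construction, $\mathcal A[\lambda_{\mathcal A}]$ maps over $\mathcal A$ into every model of $\mathcal A$.

**Theorem 4.4.** *$T$ is materializable iff some conjunctive system generates it. In that case, one with $2^{2^{O(|T|)}}$ nodes does.*

The proof uses minimal forms of wsi models. A *core* for $\mathcal A$ is a forest $F$ over $\mathcal A$ such that

- $F$ hosts $\mathcal A$ and maps over $\mathcal A$ into every model of $\mathcal A$;
- every endomorphism of $F$ over $\mathcal A$ permutes the elements of depth at most $m$, for each $m$.

**Lemma 4.5.** *If $\mathcal A$ has a wsi forest model, then it has a core.*

The next lemma says that the type system distinguishes each child in a core from its competitors.

**Lemma 4.6.** *Let $z$ be a non-individual of a core $F$, with parent $p$. If $z'\ne z$ is an $R_z$-neighbour of $p$, then $S_F(z)\not\subseteq S_F(z')$.*

*Proof.* Suppose $S_F(z)\subseteq S_F(z')$, and let $m$ be the depth of $z$. Take a forest model $K$ with a homomorphism $e:K\to F$ over $\mathcal A$. Consider any $y\in K$ of depth $m$ with $e(y)=z$. Its parent is mapped to $p$, and its type lies in $S_F(z)\subseteq S_F(z')$. By Lemma 3.3 we can replace $K_y$ by a tree model of the same type that maps to $F$ at $z'$.

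Doing this for all such $y$ gives a forest model $K'$ and a homomorphism $K'\to F$ that sends no element of depth at most $m$ to $z$. Composing with a homomorphism $F\to K'$ gives an endomorphism that does not permute the elements of depth at most $m$. This is a contradiction. ∎

Give each core its exact $\mathcal S$-marking. The *interface* of a non-individual $x$ with parent $p$ consists of $R_x$, the sets $\mathrm{pos}(\mu_p)$ and $\mathrm{pos}(\mu_x)$, and the relative order of all finite ranks in $\mu_p$ and $\mu_x$ taken together.

**Lemma 4.7.** *Let $F$ and $\tilde F$ be cores for $\mathcal A$ and $\tilde{\mathcal A}$. If $x\in F$ and $\tilde x\in\tilde F$ have the same interface, then $F_x\cong\tilde F_{\tilde x}$.*

*Proof.* Let $F'$ arise from $F$ by replacing $F_x$ with a copy of $\tilde F_{\tilde x}$.

*First, every element of $F'$ has the same set $S$ as in its core of origin.* Stretch the two exact markings, using Lemma 3.5(3), so that they agree at the two parents and at $x$ and $\tilde x$. Together they then mark $F'$, so no set $S$ grows. Also, each element of $F'$ has neighbours with the same original sets $S$, along the same roles, as before. By coinduction, no set $S$ shrinks. We can thus write $S(d)$ without ambiguity.

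By Lemma 3.3, $F'$ hosts $\mathcal A$. Hence there is a homomorphism $f:F\to F'$ over $\mathcal A$, and it satisfies $S(z)\subseteq S(f(z))$. If $f$ fixes the parent of a node $z$ on the path to $x$, then Lemma 4.6 forces $f(z)=z$, or $f(z)=\tilde x$ if $z=x$. So $f(x)=\tilde x$. Symmetrically, there is a homomorphism $\tilde f$ from $\tilde F$ to $\tilde F$ with $\tilde F_{\tilde x}$ replaced by $F_x$, and $\tilde f(\tilde x)=x$.

*Next, $f$ and $\tilde f$ are mutually inverse on the two subtrees.* Call $z\in F_x$ and $\tilde z\in\tilde F_{\tilde x}$ *matched* if $f(z)=\tilde z$, $\tilde f(\tilde z)=z$, the two are joined to their parents by the same roles, and their parents have the same set $S$. The roots are matched.

Let $z,\tilde z$ be matched, so that $S(z)=S(\tilde z)$, and let $w$ be a child of $z$. Then $f(w)$ is an $R_w$-neighbour of $\tilde z$ with $S(w)\subseteq S(f(w))$. It is not the parent of $\tilde z$, since otherwise $w$ and the parent of $z$ would violate Lemma 4.6. So $f(w)$ is a child of $\tilde z$. By symmetry, $\tilde f(f(w))$ is a child of $z$. It is an $R_w$-neighbour of $z$ whose set $S$ contains $S(w)$, so it equals $w$ by Lemma 4.6. Thus $w$ and $f(w)$ are matched. The same argument applies to the children of $\tilde z$, and induction on depth finishes the proof. ∎

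*Proof of Theorem 4.4.* If $\mathcal G$ generates $T$, then a model that maps to $\mathcal A[\lambda_{\mathcal A}]$ is wsi.

Conversely, let $T$ be materializable. The system $\mathcal S$ has $2^{O(|T|)}$ literals, so there are $2^{2^{O(|T|)}}$ interfaces. By Lemma 4.7, this bounds the number of isomorphism classes $[F_x]$ of subtrees in all cores for all ABoxes. Take these classes as the nodes of $\mathcal G$. Give $[F_x]$ the labels of $x$, and the literal $\langle R_z\rangle\{[F_z]\}$ for each child $z$ of $x$.

Let $F$ be a core for $\mathcal A$. Since $F$ maps into every model, $\lambda_{\mathcal A}(a)$ contains the labels of $a$ in $F$ and the literal $\langle R_x\rangle\{[F_x]\}$ for each child $x$ of $a$. So $F$ maps over $\mathcal A$ to $\mathcal A[\lambda_{\mathcal A}]$, which therefore hosts $\mathcal A$. ∎

It remains to recognize generating systems. Fix a conjunctive $\mathcal G$ and put $\mathfrak B=\mathfrak B(T,\mathcal G)$. Let $T_{\mathcal G}$ have the role inclusions of $T$, the names in $\Sigma$, and fresh concept names $Y_g,Y_\ell$ subject to
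$$Y_{\langle R\rangle\{g\}}\sqsubseteq\exists R.Y_g,\qquad Y_g\sqsubseteq\bigwedge\mathrm{lab}(g)\sqcap\bigwedge_{\ell\in\mathrm{lit}(g)}Y_\ell.$$
For a concept name $A$ we put $Y_A=A$. In a model of $T_{\mathcal G}$, each $Y_\ell$ implies $\ell$.

Let $\mathfrak C$ be the substructure of $\mathfrak B\times\mathfrak B(T_{\mathcal G},\mathcal S)$ induced by the pairs $(x,(t',o'))$ with $Y_\ell\in t'$ for all $\ell\in\mathrm{pos}(x)$. We consider two conditions, both of which refer only to single elements and edges:

- **(M)** There is a homomorphism $m:\mathfrak B^2\to\mathfrak B$ with $\mathrm{pos}(m(x,y))\subseteq\mathrm{pos}(x)\cap\mathrm{pos}(y)$.
- **(H)** There is a typing $s$ of $\mathfrak C$ with $s(x,(t',o'))\in S(o')$.

**Theorem 4.8.** *$\mathcal G$ generates $T$ iff (M) and (H) hold. In that case every consistent $\mathcal A$ is hosted by $\mathcal A[\lambda^\circ_{\mathcal A}]$, where $\lambda^\circ_{\mathcal A}(a)=\bigcap_{h:\mathcal A\to\mathfrak B}\mathrm{pos}(h(a))$.*

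*Proof.* Assume (M) and (H), and let $\mathcal A$ be consistent. Each forest model, with its exact marking, yields a homomorphism $h:\mathcal A\to\mathfrak B$ for which $\mathrm{pos}(h(a))$ is the set of true features. Hence $\lambda^\circ_{\mathcal A}(a)\subseteq\lambda_{\mathcal A}(a)$. Combining all homomorphisms $\mathcal A\to\mathfrak B$ by $m$ gives one, $h^*$, with $\mathrm{pos}(h^*(a))=\lambda^\circ_{\mathcal A}(a)$.

The forest $D=\mathcal A[\lambda^\circ_{\mathcal A}]$ expands to a model of $T_{\mathcal G}$ in which $a$ satisfies $Y_\ell$ for all $\ell\in\lambda^\circ_{\mathcal A}(a)$. Its exact $\mathcal S$-marking gives $h':\mathcal A\to\mathfrak B(T_{\mathcal G},\mathcal S)$, and $(h^*,h')$ maps $\mathcal A$ into $\mathfrak C$. Composing with $s$ gives a typing with values in $S_D(a)$. So $D$ hosts $\mathcal A$, and so does $\mathcal A[\lambda_{\mathcal A}]$.

Conversely, assume that $\mathcal G$ generates $T$. For (M), let $X'$ be a cover of $\mathfrak B^2$ with respect to its two profile components. By Lemma 3.6, $X'$ extends to two marked models, one for each component. If $\pi a=(x,y)$, then the features true at $a$ lie in $\mathrm{pos}(x)$ in the first model and in $\mathrm{pos}(y)$ in the second. A wsi forest model of $X'$ maps to both. Its exact marking therefore gives $f:X'\to\mathfrak B$ with $\mathrm{pos}(f(a))\subseteq\mathrm{pos}(x)\cap\mathrm{pos}(y)$. Take $m=\bar f$.

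For (H), let $X'$ be a cover of $\mathfrak C$ with respect to its two profile components. By Lemma 3.6, $X'$ extends to a $\mathcal G$-marked model $I$ of $T$ and to an $\mathcal S$-marked model $J$ of $T_{\mathcal G}$. Let $\pi a=(x,(t',o'))$. The model $I$ shows that $X'$ is consistent and that $\lambda_{X'}(a)\subseteq\mathrm{pos}(x)$. All features in $\mathrm{pos}(x)$ hold at $a$ in $J$, so $X'[\lambda_{X'}]$ maps over $X'$ to $J$. Hence $J$ hosts $X'$, which gives a typing $f$ with $f(a)\in S_J(a)\subseteq S(o')$. Take $s=\bar f$. ∎

**Corollary 4.9.** *Materializability of $\mathcal{ALCHI}$ TBoxes is decidable in 3NExpTime.*

*Proof.* Guess $\mathcal G$ of doubly exponential size. Compute $\mathfrak B$ and $\mathfrak C$ in triply exponential time by Lemma 3.6. Then guess and verify $m$ and $s$. ∎

## 5 Tractability

We first recall the CSPs associated with $T$ [4, 17]. Let $\Gamma$ be a finite set of $\mathcal{ELI}$ concepts, possibly with symbols outside $\Sigma$. Define $\mathfrak T_\Gamma$ like $\mathfrak T$, but with types that also record the subconcepts of $\Gamma$. For each $C\in\Gamma$, add a unary relation $\bar C$ consisting of the types that omit $C$. An instance of $\mathrm{CSP}(\mathfrak T_\Gamma)$ is an ABox with negative assertions $\bar C(a)$. By Lemma 2.1, it is solvable iff some model of the ABox satisfies these assertions.

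**Lemma 5.1.** *$\mathrm{CSP}(\mathfrak T_\Gamma)$ reduces, by a first-order interpretation, to the complement of the evaluation problem for one ELIQ under $T$. If $T$ is unraveling tolerant, then $\mathfrak T_\Gamma$ has tree duality.*

The next lemma is an algebraic form of the hardness result for non-materializable TBoxes in [17].

**Lemma 5.2.** *If $T$ is not convex, then some $\mathfrak T_\Gamma$ satisfies none of (P), (D) and (U).*

We now replace the family of all $\mathfrak T_\Gamma$ by a single CSP, which describes the hosting problem. Call a profile $o$ of $\mathcal S$ *tight* if $(t,o)$ is a state for every $t\in S(o)$. Profiles of exact markings are tight: a tree model given by Lemma 3.3 inherits the marking along its homomorphism.

**Definition 5.3.** A *sorted polymorphism* is a family of operations $f_o:S(o)^k\to S(o)$, one for each tight $o$, such that

- $f_o(\bar t)$ contains every concept name common to all $t_i$;
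- if $o\to_Ro'$ and $t_i\to_Rt_i'$ for all $i$, then $f_o(\bar t)\to_Rf_{o'}(\bar t')$.

We say that $T$ *satisfies* (P), (D) or (U) if it has sorted polymorphisms that obey the respective identities in each sort $o$.

**Lemma 5.4.** *If every $\mathfrak T_\Gamma$ satisfies one fixed condition among (P), (D) and (U), then $T$ satisfies it too.*

*Proof.* For (U) we treat each arity separately, so only finitely many operations are involved. Let $X'$ be a cover of the structure of tight profiles, with marking $\mu$ and largest finite rank $N$. Let $Y$ be the substructure of $X'\times\mathfrak T$ induced by the pairs $(a,t)$ with $t\in S(\pi a)$. By tightness and Lemma 3.6, $Y$ extends to a marked model $I$ in which $(a,t)$ has type $t$ and mark $\mu_a$.

Choose $\Gamma$ so that it contains the concept names in $\Sigma$, and so that each approximant $\ell^j$ with $j\le N$ is equivalent to a disjunction of members of $\Gamma$. Let $\iota(a,t)\in\mathfrak T_\Gamma$ be the extended type of $(a,t)$ in $I$. For a polymorphism $f$ of $\mathfrak T_\Gamma$, let $f_a(t_1,\dots,t_k)$ be the ordinary type underlying
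$$f(\iota(a,t_1),\dots,\iota(a,t_k)).$$

By Lemma 3.5, all the arguments omit the names outside $P_a$. They also omit the disjuncts of $\ell^{\rho_a(\ell)}$ for every $\ell$ of finite rank. The value therefore omits them too. It is realized by an element of a model, and that element satisfies the literals of its own type. So these literals have infinite rank, and $f_a(\bar t)\in S(\pi a)$.

The operations $f_a$ preserve concept names and obey the same identities as $f$. If $a\to_Rb$ and $t_i\to_Rt_i'$ for all $i$, then $\iota(a,t_i)\to_R\iota(b,t_i')$, and hence $f_a(\bar t)\to_Rf_b(\bar t')$. Finally, apply Lemma 3.7 to the map sending $a$ to its tuple of operations $f_a$. The resulting map on profiles is the required family. ∎

To apply Fact 2.2, we code the sorts into one template $\mathfrak H$. Its domain is the product of the nonempty sets $S(o)$, for $o$ tight. Its relations are $\{\sigma:A\in\sigma(o)\}$ for each concept name $A$ and sort $o$, and $\{(\sigma,\sigma'):\sigma(o)\to_R\sigma'(o')\}$ for each edge $o\to_Ro'$. Sorted polymorphisms act coordinatewise as polymorphisms of $\mathfrak H$.

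Let $D\supseteq\mathcal A$ be locally finite, and let $o_a$ be the profile of $a$ in its exact marking. If some $S(o_a)$ is empty, then $D$ does not host $\mathcal A$. Otherwise, annotating the facts of $\mathcal A$ with the sorts $o_a$ gives an instance of $\mathrm{CSP}(\mathfrak H)$. By Lemma 3.3, this instance is solvable iff $D$ hosts $\mathcal A$.

**Lemma 5.5.** *Let $T$ be materializable. If $T$ satisfies (P), then CQ evaluation is in PTime. If $T$ satisfies (D), then $T$ is Datalog-rewritable.*

The proof determines the certain ELIQs by induction on their depth. Each candidate answer needs one hosting test against a finite structure.

**Theorem 5.6.** *Let $T$ be an $\mathcal{ALCHI}$ TBox.*

1. *If $T$ is materializable and satisfies (P), then CQ evaluation is in PTime. Otherwise it is coNP-hard.*
2. *$T$ is Datalog-rewritable iff it is materializable and satisfies (D).*

*Proof.* Sufficiency is Lemma 5.5. If $T$ is not materializable or fails the stated condition, then some $\mathfrak T_\Gamma$ fails that condition, by Lemmas 4.1, 5.2 and 5.4. For (P), Fact 2.2 and Lemma 5.1 give a coNP-hard ELIQ. For (D), $\mathrm{CSP}(\mathfrak T_\Gamma)$ is not definable in LFP. As LFP is closed under first-order interpretations, the ELIQ from Lemma 5.1 has no Datalog rewriting. ∎

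## 6 Horn Rewritings

A generating system describes what a Horn TBox would have to add to the data. Under (U), a Horn TBox can also compute where to add it.

**Theorem 6.1.** *For an $\mathcal{ALCHI}$ TBox $T$, the following are equivalent:*

1. *$T$ is Horn-rewritable.*
2. *$T$ is unraveling tolerant.*
3. *$T$ is materializable and satisfies (U).*

*When they hold, a Horn rewriting can be computed.*

*Proof.* (1)⇒(2). $\mathcal{ELHI}_\bot$ TBoxes are unraveling tolerant (cf. [17]). Indeed, at every stage the oblivious chase of $\mathcal A^u$ maps onto that of $\mathcal A$ by a homomorphism along which labels and edges lift. This transfers to $T$ by compactness, after renaming any auxiliary names that occur in the ABox or query.

(2)⇒(3). By Lemma 5.1 and Fact 2.2, every $\mathfrak T_\Gamma$ satisfies (U). Apply Lemmas 4.1, 5.2 and 5.4.

(3)⇒(1). Find a generating system $\mathcal G$ using Theorems 4.4 and 4.8, and put $\mathfrak B=\mathfrak B(T,\mathcal G)$. For $U\subseteq\mathfrak B$, take a fresh name $X_U$, and let $R^{-1}U$ be the set of states with an $R$-neighbour in $U$. Let $T'$ extend $T_{\mathcal G}$ by
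$$\top\sqsubseteq X_{\mathfrak B},\qquad A\sqsubseteq X_{\{x:A\in\mathrm{lab}(x)\}},\qquad X_U\sqcap X_V\sqsubseteq X_{U\cap V},\qquad\exists R.X_U\sqsubseteq X_{R^{-1}U},$$
$$X_\emptyset\sqsubseteq\bot,\qquad X_U\sqsubseteq Y_\ell\ \text{ whenever }\ell\in\mathrm{pos}(x)\text{ for all }x\in U.$$

Every forest model of $T$ expands to a model of $T'$. Interpret $Y_g$ and $Y_\ell$ by satisfaction, and $X_U$ as the set of elements whose state under the exact marking lies in $U$. So answers certain under $T'$ are certain under $T$.

Conversely, let $J$ be a model of $T'$ containing $\mathcal A$. It suffices to show that $J$ hosts $\mathcal A$. Put $\lambda(a)=\{\ell:a\in Y_\ell^J\}$ and $D=\mathcal A[\lambda]$. Then $D$ maps over $\mathcal A$ to $J$.

Let $\mathcal B$ be a finite tree, viewed as an ABox, with a homomorphism $e:\mathcal B\to\mathcal A$. For $b\in\mathcal B$, let $U_b$ be the set of values at $b$ of homomorphisms $\mathcal B\to\mathfrak B$. Rooting $\mathcal B$ at $b$ and inducting from the leaves shows that $e(b)$ satisfies $X_{U_b}$ in $J$. Hence $U_b\ne\emptyset$, so $\mathcal B$ has a typing and is consistent. Moreover $\lambda^\circ_{\mathcal B}(b)\subseteq\lambda(e(b))$, so $e$ extends to a homomorphism $\mathcal B[\lambda^\circ_{\mathcal B}]\to D$. By Theorem 4.8, $\mathcal B$ has a typing with values in $S_D(e(b))$.

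Thus all sets $S_D(a)$ are nonempty, and every tree that maps to the instance of $\mathrm{CSP}(\mathfrak H)$ for $D$ and $\mathcal A$ is solvable. By (U) and Fact 2.2, the instance is solvable. So $D$ hosts $\mathcal A$, and so does $J$. ∎

**Corollary 6.2.** *Datalog rewritability, unraveling tolerance and Horn rewritability of $\mathcal{ALCHI}$ TBoxes are decidable in 3NExpTime. So is the condition that separates the PTime case from the coNP-hard case in Theorem 5.6.*

*Proof.* Materializability is covered by Corollary 4.9. The tight profiles are computable in doubly exponential time by Lemma 3.6, and sorted polymorphisms can be guessed and checked. For (U), arity $2|\mathfrak T|$ suffices. From any list of pairs $t_i\to_Rt_i'$, one can select at most $2|\mathfrak T|$ pairs in which all the $t_i$ and $t_i'$ occur. So the induced function on sets of types yields operations of every arity. ∎

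## 7 Conclusions

For $\mathcal{ALCHI}$ TBoxes of arbitrary depth we have shown the following:

- Materializable TBoxes are generated by conjunctive greatest fixpoint systems of doubly exponential size.
- Materializability, unraveling tolerance and PTime query evaluation are decidable, the last assuming P ≠ NP. This answers the question of Lutz and Wolter [17].
- Datalog rewritability is decidable.
- Horn rewritability coincides with unraveling tolerance, so it is decidable too.

The closest earlier decision procedures either restrict the TBox to depth one [13] or fix the query [4, 10]. At depth one, materializability can be tested on tree-shaped data of depth one [13]. In our proof this locality is replaced by the bound on interfaces and the cover lemma. Functional roles cannot be added, by the undecidability result in [17].

We have not determined the exact complexity of these problems. The published lower bound for tractability is NExpTime [13], well below our upper bound. The extension to transitive roles and to the guarded fragment also remains open, since our construction of cores uses local finiteness.

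## References

1. A. Atserias, A. Bulatov, A. Dawar. Affine systems of equations and counting infinitary logic. *Theor. Comput. Sci.* 410, 2009.
2. L. Barto, M. Kozik. Constraint satisfaction problems solvable by local consistency methods. *J. ACM* 61, 2014.
3. L. Barto, A. Krokhin, R. Willard. Polymorphisms, and how to use them. *Dagstuhl Follow-Ups* 7, 2017.
4. M. Bienvenu, B. ten Cate, C. Lutz, F. Wolter. Ontology-based data access: a study through disjunctive Datalog, CSP, and MMSNP. *ACM TODS* 39, 2014.
5. M. Bodirsky, M. Pinsker, T. Tsankov. Decidability of definability. *J. Symb. Log.* 78, 2013.
6. A. Bulatov. A dichotomy theorem for nonuniform CSPs. *FOCS* 2017.
7. A. Bulatov, P. Jeavons, A. Krokhin. Classifying the complexity of constraints using finite algebras. *SIAM J. Comput.* 34, 2005.
8. V. Dalmau, J. Pearson. Closure functions and width 1 problems. *CP* 1999.
9. T. Feder, M. Vardi. The computational structure of monotone monadic SNP and constraint satisfaction. *SIAM J. Comput.* 28, 1998.
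10. C. Feier, A. Kuusisto, C. Lutz. Rewritability in monadic disjunctive Datalog, MMSNP, and expressive description logics. *LMCS* 15, 2019.
11. C. Lutz, R. Piro, F. Wolter. Enriching $\mathcal{EL}$-concepts with greatest fixpoints. *ECAI* 2010.
12. D. Gorín, L. Schröder. Subsumption checking in conjunctive coalgebraic fixpoint logics. *Advances in Modal Logic* 10, 2014.
13. A. Hernich, C. Lutz, F. Papacchini, F. Wolter. Dichotomies in ontology-mediated querying with the guarded fragment. *PODS* 2017; *ACM TOCL* 21, 2020.
14. A. Hernich, C. Lutz, F. Papacchini, F. Wolter. Horn-rewritability vs PTime query evaluation in ontology-mediated querying. *IJCAI* 2018.
15. K. Kearnes, P. Marković, R. McKenzie. Optimal strong Mal'cev conditions for omitting type 1 in locally finite varieties. *Algebra Universalis* 72, 2014.
16. M. Kozik, A. Krokhin, M. Valeriote, R. Willard. Characterizations of several Maltsev conditions. *Algebra Universalis* 73, 2015.
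17. C. Lutz, F. Wolter. The data complexity of description logic ontologies. *LMCS* 13(4), 2017.
18. Y. Moschovakis. *Elementary Induction on Abstract Structures.* North-Holland, 1974.
19. R. Streett, E. A. Emerson. An automata theoretic decision procedure for the propositional mu-calculus. *Inf. Comput.* 81, 1989.
20. M. Vardi. Reasoning about the past with two-way automata. *ICALP* 1998.
21. D. Zhuk. A proof of the CSP dichotomy conjecture. *J. ACM* 67, 2020.

## A Appendix: Omitted Proof Details

### Proof of Lemma 3.6

(1) For each state, fix a marked model and an element realizing it. Let $n$ exceed all finite ranks at these elements. Suppose a mark has the same profile as one of them and its finite ranks are divisible by $n$. The gaps between its ranks exceed the original gaps, so the order-preserving correspondence between the two sets of ranks extends to a strictly increasing map. By Lemma 3.5(3), the new mark is also realized with the given type. Now apply Lemma 2.1. The collage is marked because markings are defined edge by edge.

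(2) Let $k$ be the number of literals. Edges between marks depend only on labels and on the joint order of ranks. So $\mathfrak P(\mathcal G)$ can be computed by enumerating marks with finite ranks at most $2k$. The types are computable in exponential time.

Among the pairs $(t,o)$ with $\mathrm{lab}(t)\subseteq\mathrm{lab}(o)$, let $W$ be the least set that contains $(t,o)$ whenever

- $o$ has no finite rank, or
- for each $\exists R.C\in t$ there is $(t',o')\in W$ with $C\in t'$ and $(t,o)\to_R(t',o')$.

We claim that $W$ is the set of states.

Pairs of the first kind are states: take any model realizing $t$ and make all ranks infinite. For a pair of the second kind, assume inductively that its witnesses $(t',o')$ are states. Choose $\mu$ of profile $o$ with finite ranks divisible by $(k+1)n$. There are $k$ multiples of $n$ available below, between and above these ranks. So each witness profile has a representative $\mu'$ with $\mu\to_R\mu'$ and finite ranks divisible by $n$. Realize the pairs $(t',\mu')$ in disjoint marked models by (1), and join a new element of type $t$ and mark $\mu$ to them via the respective roles. The result is a marked model.

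Conversely, let $d$ be an element of a marked model. We use induction on the largest finite rank $m$ in $\mu_d$, the case without finite ranks being immediate. Replacing all ranks $\ge m$ by $\infty$ throughout the model gives a marking $\mu'$. If $e$ witnesses some $\exists R.C$ at $d$, then $\mu_d\to_R\mu'_e$. The type of $e$ and the profile of $\mu'_e$ form a pair in $W$ by induction. So the state of $d$ lies in $W$. ∎

### Proof of Lemma 3.7

Let $k\ge1$ bound the number of literals in each $\mathcal G_i$, and let $V=\{n,2n,\dots,Nn\}$. Let $X'$ be the substructure of $X\times\prod_i\mathfrak M(\mathcal G_i)$ induced by the tuples $(x,\mu^1,\dots,\mu^p)$ with $[\mu^i]=h_i(x)$ and all finite ranks in $V$. The projections give $\pi$ and the markings. Labels agree with those in $X$ because the $h_i$ are homomorphisms.

Split any $pk$-element set $W\subseteq V$ into $p$ consecutive blocks of size $k$. For $x\in X$, let $x_W$ be the unique element over $x$ whose $i$-th mark has an initial segment of block $i$ as its set of finite ranks. Given $f$, colour $W$ by the function $x\mapsto f(x_W)$. There are at most $c^{|X|}$ colours. For $N$ large enough, independently of $f$, Ramsey's theorem gives a homogeneous set $H$ of size $3pk$. Let $\bar f$ be its colour.

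Split $H$ into $p$ consecutive blocks of size $3k$. Call an element of $X'$ *good* if, for each $i$, its $i$-th mark takes its finite ranks from the first $2k$ members of block $i$. A good element over $x$ equals $x_W$ for some $W\subseteq H$, obtained by filling up with the last $k$ members of each block. So $f$ takes the value $\bar f(x)$ on it.

Every $x$ has a good preimage. For an edge $x\to_Ry$ and each $i$, choose representatives of $h_i(x)$ and $h_i(y)$ that are joined by an $R$-edge. Together they use at most $2k$ finite ranks, which we move into the start of block $i$ in an order-preserving way. This gives an edge between good preimages. ∎

### Proof of Lemma 4.1

A wsi model is a materialization, and the existence of materializations implies convexity. Suppose $T$ is convex and $\mathcal A$ is consistent. By compactness, $\mathcal A$ has a model in which only certain ELIQs hold at individuals. Unravel it into a forest model $K$, which has the same property.

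Let $I$ be any forest model of $\mathcal A$. Each finite initial part of the tree of $K$ at $a$ is a certain ELIQ, and so maps to $I$ at $a$. By König's lemma the whole tree does. These maps combine into a homomorphism over $\mathcal A$. Since every model receives a homomorphism from a forest model, $K$ is wsi. ∎

### Proof of Lemma 4.5

Let $K$ be a wsi forest model. Consider the induced substructures $F\subseteq K$ that contain the individuals, are closed under parents, and receive a homomorphism from $K$ over $\mathcal A$. Each element of $K$ has only finitely many possible images. By compactness, this family is therefore closed under intersections of chains, and has a minimal member $F$. Clearly $F$ hosts $\mathcal A$ and maps into every model.

The image of an endomorphism of $F$ over $\mathcal A$ is closed under parents, so every such endomorphism $f$ is onto by minimality. For each $m$, $f$ maps the finite set of elements of depth at most $m$ into itself. Hence the powers $f^{j!}$ converge pointwise to an idempotent endomorphism. This limit is onto, so it is the identity. Thus $f$ permutes each of these finite sets. ∎

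### Proof of Lemma 5.1

We may ignore concepts in $\Gamma$ that are unsatisfiable under $T$, as their negative assertions are vacuous. Take fresh roles $u$ and $u_C$ for $C\in\Gamma$, and put
$$Q=\exists u.\bigwedge_{C\in\Gamma}\exists u_C.C.$$
Given an instance with ABox $\mathcal A$, form $\mathcal A'$ by adding an individual $c$ and a disjoint copy of the tree of each $C\in\Gamma$. For each negative assertion $\bar C(a)$, also add an individual $z$ with $c\to_uz$ and $z\to_{u_C}a$. For every $C'\ne C$, add a $u_{C'}$-edge from $z$ to the root of the tree of $C'$. This is a first-order interpretation.

If every model of $\mathcal A$ violates a negative assertion, then $Q(c)$ is certain. Conversely, suppose some model satisfies them all. Take its disjoint union with models for the new trees and the new individuals, and interpret the fresh roles as in $\mathcal A'$. The result is a model that refutes $Q(c)$.

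Now let $T$ be unraveling tolerant, and suppose that every finite tree mapping to the instance is solvable. Deleting the fresh edges splits $(\mathcal A')^u$ into trees. Each of them lies over $\mathcal A$, lies over the tree of a satisfiable concept, or is a single point. By compactness, those over $\mathcal A$ have models that satisfy all negative assertions inherited from $\mathcal A$. As before, these models combine into a model of $(\mathcal A')^u$ that refutes $Q(c)$. So $Q(c)$ is not certain in $\mathcal A'$, and the instance is solvable. ∎

### Proof of Lemma 5.2

Take a consistent $\mathcal A$ and a minimal entailed disjunction $q_1(a_1)\lor\dots\lor q_k(a_k)$ with $k\ge2$. Let $\Gamma$ contain the $q_i$. For fresh roles $u_1,u_2,u_3$ and all $i_1,i_2,i_3\in\{1,2\}$, let it also contain $Q=\bigwedge_j\exists u_j.q_{i_j}$. The relation
$$\{(x_1,x_2,x_3): x_j\text{ omits }q_{i_j}\text{ for some }j\}\tag{$*$}$$
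is defined in $\mathfrak T_\Gamma$ by $\exists z\,(\bar Q(z)\land\bigwedge_jz\to_{u_j}x_j)$. So all polymorphisms preserve it.

By minimality, there are homomorphisms $h^1,h^2:\mathcal A\to\mathfrak T_\Gamma$ such that $h^i$ omits $q_i$ at $a_i$, and both omit $q_j$ at $a_j$ for all $j\ge3$. For an $m$-ary polymorphism $f$ and $\varepsilon\in\{1,2\}^m$, consider the homomorphism $f(h^{\varepsilon_1},\dots,h^{\varepsilon_m})$. It omits $q_j$ at $a_j$ for $j\ge3$, so it cannot omit both $q_1$ at $a_1$ and $q_2$ at $a_2$. By $(*)$, it omits at least one of them. Let $\hat f(\varepsilon)\in\{1,2\}$ be the index of the omitted one.

Again by $(*)$, the Boolean operation $\hat f$ preserves all ternary clauses, so it is a projection. The passage from $f$ to $\hat f$ preserves the identities in (P), (D) and (U). Projections satisfy none of these conditions. ∎

### Proof of Lemma 5.5

Assume (P). For finite $D$, the exact marking is computable in polynomial time. By Fact 2.2 applied to $\mathfrak H$, we can therefore test in polynomial time whether $D$ hosts $\mathcal A$.

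A *sink* is a new element that carries all concept names and is joined by all roles to itself and to certain specified elements. Let $D_0$ be $\mathcal A$ with all labels added everywhere and a sink joined to all individuals. Then $\mathcal A$ is consistent iff $D_0$ hosts it. Assume from now on that $\mathcal A$ is consistent.

Let $Q_k$ consist of the concept names in $\Sigma$ and the $\mathcal{ELI}$ concepts $\exists R.C$ over $\Sigma$ of depth at most $k$. We identify concepts only up to order and repetition of conjuncts, so $Q_k$ is finite and identification preserves the depths of nodes. Let $E_k$ be $\mathcal A$ with the tree of $p$ added at $a$ whenever $p\in Q_k$ is certain at $a$. Then $E_k$ maps into every model of $\mathcal A$. We compute $E_k$ by induction on $k$.

*Base case.* A fact $A(a)$ that is absent from $\mathcal A$ fails to be certain iff $D_0$ with this one fact removed hosts $\mathcal A$.

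*Inductive step.* Let $q=\exists R.C\in Q_{k+1}$, and let $a$ be an individual. If $q$ holds at $a$ in $E_k$, then it is certain. Otherwise, call an existential $p\in Q_{k+1}$ *safe* if

- its truncation to depth $k$ is certain at $a$, and
- $q$ fails at $a$ in $E_k$ with $p$ added at $a$.

Form $D$ from $E_k$ by adding all safe trees at $a$. Then add a sink, joined to their nodes of depth $k+1$ and to the nodes of depth $k$ in the trees rooted at individuals other than $a$. We claim that $q(a)$ is not certain iff $D$ hosts $\mathcal A$.

Suppose $q(a)$ is not certain, and let $K$ be a wsi forest model. Each branch of $K$ at $a$, truncated to depth $k+1$, is certain, and is therefore safe. The trees at other individuals, truncated to depth $k$, map to $E_k$ preserving depth. Sending all deeper nodes to the sink gives a homomorphism $K\to D$.

For the converse, it suffices to show that $q$ fails at $a$ in $D$. A match cannot reach the sink, which is at distance at least $k+2$ from $a$. It can reach depth $k+1$ only in a safe tree $p$ that it enters by its first edge. All other safe trees are used only up to depth $k$, and these parts map to $E_k$. So the match would transfer either to $E_k$ or to $E_k$ with one safe $p$ added. Both are impossible.

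*Arbitrary queries.* Let $q$ be a CQ, and let $\mathcal G$ generate $T$. The certain answers to $q$ are its answers in $\mathcal A[\lambda_{\mathcal A}]$. A connected part of a match that avoids the individuals lies in the unfolding of a node of $\mathcal G$. It can be moved to an occurrence of that node at depth at most $|\mathcal G|$. So depth $k=|q|+|\mathcal G|$ suffices for all matches, and $\mathcal A[\lambda_{\mathcal A}]$ truncated to that depth maps to $E_k$. Hence the certain answers are the answers in $E_k$, and can be computed in polynomial time.

*Datalog.* Now assume (D). Each structure $D$ above is first-order interpretable in $\mathcal A$, with parameter $a$, using the certain answers computed earlier. Its exact ranks are the stages of a least fixpoint, so its profiles are LFP-definable by the stage comparison theorem [18]. Also, $\mathrm{CSP}(\mathfrak H)$ is LFP-definable by Fact 2.2. By induction, consistency and the certain answers to each $p\in Q_k$ are LFP-definable.

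By convexity, an instance of $\mathrm{CSP}(\mathfrak T_{\{p\}})$ is unsolvable iff its ABox is inconsistent or $p(a)$ is certain for some negative assertion $\bar p(a)$. This is LFP-definable, and hence Datalog-definable by Fact 2.2. Running the program with $\bar p$ empty defines inconsistency. Running it with $\bar p=\{x\}$, where $x$ is carried as an extra argument of every derived predicate, defines the certain answers to $p$.

Finally, the answers to $q$ in $E_k$ are given by a union of CQs over the ABox relations and these predicates. Adding rules that return all tuples in case of inconsistency completes the rewriting. ∎
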